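# Optimal polynomial denoising of large matrices with independent factors: the extensive-rank case

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the estimation of a matrix $XX^T/N$ observed in Gaussian noise, where $X$ has $N$ rows, a proportional number of columns, and i.i.d. entries. The standard estimator keeps the observed eigenvectors and shrinks the eigenvalues. It is asymptotically Bayes-optimal when $X$ is Gaussian, but not in general. It has been conjectured that no polynomial estimator of fixed degree improves on it, and that any improvement is computationally hard. The first conjecture had been checked up to degree three. We prove it for every degree and every centered law with finite moments. For symmetric sub-Gaussian laws, we prove it for all degrees up to $cN$, where $c>0$ does not depend on the noise level. In this range we also treat the rectangular products of dictionary learning, and we show that polynomials cannot estimate the fourth-order tensor of the factors, even without noise.

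**Notation:** We write $\tau=\frac1N\mathrm{Tr}$, $[A,B]=AB-BA$, and $\|A\|$ for the spectral norm. For random $N\times N$ matrices,
$$(A,B)=\mathbb E\,\tau(AB^T),\qquad \|A\|_p=\big(\mathbb E[\tau(AA^T)^{p/2}]\big)^{1/p}.$$
For scalars, $\|\cdot\|_p$ is the $L^p$ norm. A multigraph $\beta$ on $\{1,\dots,N\}$ is a family of multiplicities $\beta_e$ indexed by unordered pairs, loops included. It has $|\beta|$ edges and degrees $d_v$, a loop counting twice. We put $\beta!=\prod_e\beta_e!$ and $A^\beta=\prod_eA_e^{\beta_e}$. The letter $K$ denotes constants independent of $N$, whose value may change between occurrences.

## I. Introduction

Products of large matrices with independent entries appear in dictionary learning, sparse coding and blind source separation [2]. The simplest task is to estimate the product from a noisy copy, and a more ambitious one is to recover the factors. Both are well understood at fixed rank. Much less is known when the rank is proportional to the dimension.

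The usual method in this regime is eigenvalue shrinkage, also called the rotationally invariant estimator [3], [4]. It is asymptotically optimal for rotationally invariant signals [5], [6], and it has a rectangular counterpart [7]. However, a product of non-Gaussian factors is not rotationally invariant, and shrinkage ignores the law of the entries.

Semerjian [8] conjectured that this loses nothing. The weak form of his conjecture concerns estimators whose entries are polynomials of a fixed degree $D$ in the observations. He verified it for $D\le3$. Barbier, Camilli, Ko and Okajima [9] disproved the strong form, which concerns all estimators, and argued that improving on shrinkage is nevertheless algorithmically hard. The decimation scheme of [10], which improves on it in numerical studies, takes time exponential in $N$. Bounds on polynomials of growing degree are a standard form of evidence for such hardness [11], [12], and degree proportional to $N$ is the usual proxy for exponential time. We know of no such bound for this model. A difficulty is that the optimal error is nontrivial, so it must be identified exactly, as was done in [13] for rank one and fixed degree.

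The objective of this paper is to prove the weak conjecture for Gaussian noise, and to extend it to degree $cN$. We start from the idea of Vallet, Loubaton and Mestre [1]. They write a functional of the unknown signal as a contour integral of a resolvent, and make it observable through a change of variable $w(z)$ that depends only on the observed spectrum. We use this to estimate the part of the signal that nearly commutes with the observation. The problem is thereby reduced to showing that one commutator is invisible to polynomials. That is proved by a second change of variable, now matrix-valued, followed again by Cauchy's formula.

The second step uses several known ideas. The cumulant bound for polynomial estimators is due to Schramm and Wein [11], and dual certificates built from the hidden variables appear in [12]. Expanding in correlations rather than couplings is classical in statistical physics [14]. The analytic estimate is a polymer expansion [15].

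Section II states the problem, and Section III reduces it to the commutator. Section IV introduces the matrix change of variable. Section V proves an approximate integration by parts formula and the result on the factors. Section VI gives the main results, Section VII an example, and Section VIII the conclusions. Technical proofs are in the appendices.

## II. Problem statement

Let $X$ be an $N\times M$ matrix with i.i.d. entries of law $P$ and columns $X_1,\dots,X_M$. We assume that $\alpha_N=M/N\to\alpha\in(0,\infty)$. The observation is
$$Y=S+W,\qquad S=\frac1NXX^T. \tag{1}$$
Here $W$ is symmetric and independent of $X$, with independent entries $W_{ij}\sim\mathcal N(0,\sigma^2(1+\delta_{ij})/N)$ for $i\le j$. Unless stated otherwise, $\sigma>0$ is fixed. We always assume the first of the following conditions.

**(As 1):** *$P$ has mean zero, variance one, and finite moments of all orders.*

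**(As 2):** *In addition, $P$ is symmetric, and there is $b\ge1$ such that $\int x^d\,dP\le b^d(d-1)!!$ for all even $d$.*

Condition (As 2) covers the Rademacher, sparse Rademacher, uniform and Bernoulli–Gaussian laws.

Let $\mathcal P_D$ be the space of $N\times N$ matrices whose entries are polynomials of degree at most $D$ in the entries of $Y$. The coefficients may depend on $N$, $P$ and $\sigma$. We wish to evaluate
$$\mathrm{MMSE}_{N,D}=\min_{F\in\mathcal P_D}\|S-F\|_2^2 .$$
For model (1), the weak conjecture of [8] says that this minimum is asymptotically attained by a matrix $p(Y)$, where $p$ is a polynomial in one variable that does not depend on $P$.

Let $\partial_{ij}$ be $1/N$ times the derivative in the direction $e_ie_j^T+e_je_i^T$, and let $\partial=(\partial_{ij})$. For smooth $g$ with polynomially bounded derivatives, Gaussian integration by parts at fixed $X$ reads
$$\mathbb E[W_{ij}\,g]=\sigma^2\,\mathbb E[\partial_{ij}g]. \tag{2}$$

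## III. Properties of the resolvent of matrix $Y$

We first collect known facts. Let $\nu$ be the limiting Marchenko–Pastur law of $S$, let $m_\nu$ be its Stieltjes transform, and put $Q(z)=(Y-zI)^{-1}$.

**Lemma 1.**

1. *All moments of $\|S\|$ and $\|W\|$ are bounded in $N$, and $\mathbb P(\|Y\|\le L)\to1$ for some constant $L$* [16], [17].
2. *The eigenvalue distribution of $Y$ converges in probability to a compactly supported law $\mu$. Its Stieltjes transform $m(z)=\int(x-z)^{-1}d\mu(x)$ satisfies* [18]
$$m(z)=m_\nu(w(z)),\qquad w(z)=z+\sigma^2m(z).$$
3. *The function $m$ has a bounded continuous extension to the closed upper half-plane, and $\mu$ has density $\pi^{-1}\mathrm{Im}\,m(x)$* [19].

As in [1], a trace involving the unknown signal can be expressed through $w$. We will see that $\mathbb E\,\tau(SQ(z))\to1+w(z)m(z)$. Integrating around the support of $\mu$ assigns the weight $\mathrm{Im}(wm)/\mathrm{Im}\,m$ to the observed eigenvector with eigenvalue $x$. This weight is
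$$s(x)=x-h(x),\qquad h(x)=-2\sigma^2\,\mathrm{Re}\,m(x),$$
and $s(Y)$ is the estimator of [4]. We denote its error by
$$\Delta=s(Y)-S=W-h(Y).$$

To measure the part of a real symmetric matrix $B$ that nearly commutes with $Y$, define
$$J_\eta(B)=\frac\eta\pi\int_{\mathbb R}\tau\big(BQ(x+i\eta)BQ(x-i\eta)\big)\,dx=\frac1N\sum_{k,l}\frac{4\eta^2\,(v_k^TBv_l)^2}{(\lambda_k-\lambda_l)^2+4\eta^2}. \tag{3}$$
Here $(\lambda_k,v_k)$ are the eigenpairs of $Y$, and the second expression follows from the residue theorem.

**Proposition 1.** *For every continuous $g$ of polynomial growth, $(\Delta,g(Y))\to0$. Moreover,*
$$\lim_{\eta\downarrow0}\ \lim_{N\to\infty}\mathbb E\,J_\eta(\Delta)=0 .$$

*Proof:* See Appendix A. ∎

The first statement gives $\|S-g(Y)\|_2^2\to\varepsilon_\infty+\int(s-g)^2d\mu$, where $\varepsilon_\infty$ is the first of the quantities
$$\varepsilon_\infty=\sigma^2-\int h^2d\mu,\qquad \varepsilon_D=\varepsilon_\infty+\min_{\deg p\le D}\int(s-p)^2d\mu . \tag{4}$$
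These depend only on $\alpha$, $\sigma$ and $D$, and $\varepsilon_D\downarrow\varepsilon_\infty$. The second statement yields the announced reduction.

**Proposition 2.** *Let $(D_N)$ be a sequence of integers. Suppose that, for each fixed $k$,*
$$\sup\big\{|([Y,W],F)|:\ F\in\mathcal P_{D_N+k},\ \|F\|_{4/3}\le1\big\}\to0 .$$
*Then $\sup\{|(\Delta,F)|:F\in\mathcal P_{D_N},\ \|F\|_2\le1\}\to0$.*

*Proof:* The map $\mathcal A(B)=[Y,B]$ is self-adjoint for the trace inner product, with eigenvalues $\lambda_i-\lambda_j$. It satisfies $\mathcal A\Delta=[Y,W]$. Fix $\eta>0$ and an integer $k\ge L^2/(2\eta^2)$. Put $p(t)=(1-t^2/(4L^2))^k$ and write $1-p(t)=tq(t)$. Then
$$(\Delta,F)=(p(\mathcal A)\Delta,F)+([Y,W],q(\mathcal A)F).$$

The matrix $q(\mathcal A)F$ belongs to $\mathcal P_{D_N+2k}$. Hölder's inequality and Lemma 1 give $\|q(\mathcal A)F\|_{4/3}\le K\|F\|_2$. Hence the second term tends to zero uniformly in $F$.

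For $|t|\le2L$ we have $p(t)^2\le4\eta^2/(t^2+4\eta^2)$. The event $\|Y\|>L$ contributes $o(1)$ by Lemma 1, so (3) gives $\|p(\mathcal A)\Delta\|_2^2\le\mathbb EJ_\eta(\Delta)+o(1)$. Let $N\to\infty$ and then $\eta\downarrow0$. ∎

## IV. An alternative characterization of correlations with polynomials

In this section and the next, the law of the entries of $X$ may depend on the row, within a fixed finite family of laws satisfying the stated assumption. This generality is needed for the rectangular model.

### A. The series attached to one column

Let $x\in\mathbb R^N$ be distributed as a column of $X$, and let $\Theta$ be a symmetric matrix of indeterminates. For a polynomial $\phi$, define the formal power series
$$\langle\phi\rangle=\frac{\mathbb E[\phi(x)e^{x^T\Theta x/2}]}{\mathbb E[e^{x^T\Theta x/2}]},\qquad C=\langle xx^T\rangle .$$
If $R$ is a series in $\Theta$ and $f$ is a polynomial in $Y$, then $R(\partial)f$ is a finite sum.

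**Lemma 2.** *Let $\sigma\ge0$, let $f$ be a polynomial in $Y$, and let $a_1,\dots,a_k$ be distinct. Then*
$$\mathbb E\Big[f\prod_{t=1}^k\phi_t(X_{a_t})\Big]=\mathbb E\Big[\Big(\prod_{t=1}^k\langle\phi_t\rangle\Big)(\partial)f\Big].$$

*Proof:* Taylor's formula gives $f(Y)=\big(\prod_ae^{X_a^T\partial X_a/2}f\big)(W)$. The operators commute and the columns are independent. Inserting $\phi_t(X_{a_t})$ therefore multiplies the averaged operator by $\langle\phi_t\rangle(\partial)$. ∎

Together with (2), the lemma gives
$$\mathbb E\big[(\sigma^{-2}WS-S)_{12}\,f\big]=\alpha_N\,\mathbb E[R_0(\partial)f],\qquad R_0=(\Theta C)_{12}-C_{12}. \tag{5}$$
For Gaussian $x$, we have $C=(I-\Theta)^{-1}$ and $R_0=0$.

For other laws, one can expand $R_0$ in powers of $\Theta$ and integrate by parts in the noise. This is the method of [11], and it suffices at fixed degree. But subdividing an edge of a multigraph costs a factor $\sigma^{-2}$ in the resulting bound, which then grows exponentially with the degree when $\sigma<1$. We remove these subdivisions by changing variables.

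### B. The change of variable

We assume (As 2) in the rest of this section. Let $\mathcal E$ consist of all pairs of distinct indices, together with the loops at those $i$ for which $x_i^2$ is not constant. If $x_i^2\equiv1$, then $C_{ii}=1$ and $\Theta_{ii}$ cancels from every $\langle\phi\rangle$. The functions $\chi_{ij}(x)=x_ix_j-\delta_{ij}$, indexed by $\mathcal E$, are centered and orthogonal. Put
$$G=C-I,\qquad\text{so that}\quad G_e=\langle\chi_e\rangle .$$

The series $G$ has no constant term. Its linear part is $\Theta_{ij}$ off the diagonal and $\frac12\mathrm{Var}(x_i^2)\Theta_{ii}$ on it. Hence every series in $(\Theta_e)_{e\in\mathcal E}$ has a unique expansion
$$R=\sum_\beta r_\beta\,G^\beta . \tag{6}$$
We apply this to
$$R_1=R_0-(\Theta C)_{11}C_{12},\qquad R_2=\langle x_1x_2x_3x_4\rangle .$$
The correction in $R_1$ removes the dependence on $\Theta_{11}$ when $x_1^2\equiv1$. We call $1,2$ the roots of $R_1$, and $1,2,3,4$ the roots of $R_2$.

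**Lemma 3.** *Let $R$ be $R_1$ or $R_2$. If $r_\beta\ne0$, then $|\beta|\ge2$, each root has odd degree, and each other vertex has degree $0$ or at least $4$.*

*Proof:* Fix a vertex $v$. Let $\theta$ be column $v$ of $\Theta$ without its diagonal entry, and let the subscript $-$ denote removal of the index $v$. Write $O_v(j)$ for a series all of whose monomials have $d_v\ge j$.

This notation has the same meaning in the variables $\Theta$ and $G$. Indeed, by symmetry, the map $\Theta\mapsto G$ commutes with changing the signs of the off-diagonal entries of row and column $v$. It also preserves the subspace on which row $v$ vanishes. Its inverse has the same two properties. Thus, in either direction, the off-diagonal entries of row $v$ are $O_v(1)$ and the diagonal entry is $O_v(2)$.

If $v$ is a root, $R$ is odd under this change of signs, so $d_v$ is odd. Neither series has a constant or linear term, so $|\beta|\ge2$.

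Now let $v$ not be a root. Since $x_v$ is symmetric with unit variance,
$$\mathbb E_{x_v}\,e^{\Theta_{vv}x_v^2/2+x_v\theta^Tx_-}=\mathbb E\big[e^{\Theta_{vv}x_v^2/2}\big]\,e^{(\theta^Tx_-)^2/2}\,\big(1+O_v(4)\big).$$
Let primes refer to the system without $v$, with matrix $\Theta'=\Theta_-+\theta\theta^T$. We obtain $\langle\phi(x_-)\rangle=\langle\phi\rangle'+O_v(4)$. Inserting a factor $x_v$ gives in the same way $\langle x_vx_-\rangle=C_-\theta+O_v(3)$. Consequently,
$$C_-=C'+O_v(4),\qquad(\Theta C)_-=\Theta_-C_-+\theta\langle x_vx_-\rangle^T=\Theta'C'+O_v(4).$$
Hence $R=R'+O_v(4)$. But $R'$ is a series in $G'=G_-+O_v(4)$. So $R$ is a series in $G_-$ alone, up to $O_v(4)$. ∎

The coefficients in (6) are bounded by Cauchy's formula in the new variables.

**Lemma 4.** *Let $R$ be $R_1$ or $R_2$. There is $K$, depending only on the laws of the entries, such that*
$$r_\beta^2\le K^{|\beta|}\,\frac{\prod_vd_v!}{(\beta!)^2}\qquad\text{for all }\beta .$$

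*Proof:* See Appendix B. ∎

## V. Approximate integration by parts and estimation of the factors

Define
$$\Xi=\sigma^{-2}WS-S+\alpha_NI .$$
When $X$ is Gaussian, $\Xi$ is orthogonal to every polynomial in $Y$. Our first theorem says that this remains nearly true for other laws.

**Theorem 1.** *The inequality*
$$|(\Xi,F)|\le KN^{-1/2}\,\|F\|_{4/3}\qquad\text{for all }F\in\mathcal P_D \tag{7}$$
*holds for all large $N$ in each of the following cases:*

1. *(As 1) holds and $D$ is fixed.*
2. *(As 2) holds and $D\le c_0N$. Here $c_0>0$ depends only on $\alpha$ and the laws of the entries, and $K$ does not depend on $D$.*

The second theorem concerns the factors. The columns of $X$ are identifiable at best up to signs and order. The simplest statistic that respects this ambiguity and goes beyond $S$ is the tensor $\sum_aX_a^{\otimes4}$. A typical entry, normalized to mean zero and variance one, is
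$$T=\frac1{\sqrt M}\sum_{a=1}^MX_{1a}X_{2a}X_{3a}X_{4a}.$$

**Theorem 2.** *Assume (As 2) and let $\sigma\ge0$. For all large $N$, every polynomial $f$ in $Y$ of degree at most $c_0N$ satisfies $\mathbb E(T-f)^2\ge1-K/N$.*

### A. A representation by U-statistics

**Proposition 3.** *Assume (As 2), and let $R$ be $R_1$ or $R_2$. There is a function $u$ of $X$ with $\|u\|_4\le K/N$ such that*
$$\mathbb E[R(\partial)f]=\mathbb E[uf]$$
*for all $\sigma\ge0$ and all polynomials $f$ in $Y$ of degree at most $c_0N$.*

We use the following form of hypercontractivity [20]. Let $y_a$ be independent, and let $V_a$ be a finite-dimensional space of centered functions of $y_a$ on which $\|g\|_4\le\kappa\|g\|_2$. If $u$ is a linear combination of products of at most $k$ functions from distinct spaces $V_a$, then
$$\|u\|_4\le(K\kappa)^k\|u\|_2, \tag{8}$$
where $K$ is absolute.

*Proof of Proposition 3:* Take $c_0\le\min(1,\alpha/2)$ and $D=\lfloor c_0N\rfloor$. For a multigraph $\beta$ with edges $e_1,\dots,e_k\in\mathcal E$, where $k\le D$, define
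$$U_\beta=\frac1{(M)_k}\sum_{a_1,\dots,a_k\ \mathrm{distinct}}\ \prod_{t=1}^k\chi_{e_t}(X_{a_t}).$$
Here $(M)_k=M(M-1)\cdots(M-k+1)\ge(M/3)^k$. Lemma 2 gives $\mathbb E[G^\beta(\partial)f]=\mathbb E[U_\beta f]$. The terms of (6) with $|\beta|>D$ annihilate $f$. We may therefore take
$$u=\sum_{k=2}^Du_k,\qquad u_k=\sum_{|\beta|=k}r_\beta U_\beta .$$

Since the $\chi_e$ are centered and orthogonal, the $U_\beta$ are orthogonal, and
$$\|U_\beta\|_2^2=\frac{\beta!}{(M)_k}\prod_t\|\chi_{e_t}\|_2^2\le\beta!\,(K/N)^k. \tag{9}$$
Lemma 4 then gives
$$\|u_k\|_2^2\le(K/N)^k\sum_{|\beta|=k,\ r_\beta\ne0}\frac{\prod_vd_v!}{\beta!}. \tag{10}$$

Fix a degree sequence and attach $d_v$ half-edges to each vertex $v$. A multigraph $\beta$ with $\ell$ loops arises from exactly $\prod_vd_v!/(2^\ell\beta!)$ pairings of the half-edges. The contribution of this degree sequence to the sum in (10) is thus at most $2^k(2k-1)!!\le(4k)^k$.

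By Lemma 3, at most $n_k=\lfloor(k-1)/2\rfloor$ non-root vertices have nonzero degree. The number of ways to choose them is at most
$$\sum_{n\le n_k}\binom Nn\le\Big(\frac Nk\Big)^{n_k}\Big(1+\frac kN\Big)^N\le3^k\Big(\frac Nk\Big)^{n_k}.$$
The nonzero degrees form a composition of $2k$, which leaves at most $4^k$ choices. Since $k-n_k=\lfloor k/2\rfloor+1$, we obtain
$$\|u_k\|_2^2\le K^k(k/N)^{\lfloor k/2\rfloor+1}. \tag{11}$$

An element of the span of the $\chi_e$ is a form $x^TAx-\mathrm{Tr}A$, with $A$ symmetric and supported on $\mathcal E$. Its variance is at least $\mathrm{Tr}(A^2)/K$. Its fourth moment is at most $K(\mathrm{Tr}A^2)^2$ by [16, Lemma B.26]. So (8) applies to the columns with $\kappa$ independent of $N$, and (11) also holds for $\|u_k\|_4^2$. Therefore
$$\|u\|_4\le\frac1N\sum_{k\ge2}k\,K^{k/2}\,c_0^{(\lfloor k/2\rfloor-1)/2}.$$
The series converges if $c_0$ is small enough. No constant in this proof depends on $\sigma$. ∎

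### B. Proof of Theorem 1

It suffices to find a random matrix $U$ such that $\mathbb E[\Xi_{ij}f]=\mathbb E[U_{ij}f]$ whenever $\deg f\le D$, with
$$\|U_{ii}\|_4\le KN^{-1/2},\qquad\|U_{ij}\|_4\le K/N\quad(i\ne j).$$
Indeed, we then have $\|U\|_4^2\le\frac1N\sum_{ij}\|U_{ij}\|_4^2\le K/N$, and (7) follows from Hölder's inequality.

On the diagonal, take $U_{ii}=\Xi_{ii}$. Given $X$, the variable $(WS)_{ii}$ is centered Gaussian with variance at most $2\sigma^2\|S\|^2/N$. Also $\|S_{ii}-\alpha_N\|_4\le KN^{-1/2}$. Off the diagonal, we may take $(i,j)=(1,2)$ and use (5).

*Case 2.* Proposition 3 handles $R_1$. By Lemma 2 and (2), the remaining term $(\Theta C)_{11}C_{12}$ of $R_0$ is represented by
$$u'=\sigma^{-2}\sum_lW_{1l}\,\xi_l,\qquad\xi_l=\frac1{(M)_2}\sum_{a\ne a'}X_{la}X_{1a}X_{1a'}X_{2a'} .$$
By (8) and (9), $\|\xi_l\|_4\le K/N$ for $l\ne1$, and $\|\xi_1\|_4\le KN^{-1/2}$. Since $u'$ is centered Gaussian given $X$, we get $\|u'\|_4^2\le\frac KN\sum_l\|\xi_l\|_4^2\le K/N^2$.

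*Case 1.* Here we keep the original variables and write $R_0=\sum_\beta t_\beta\Theta^\beta$. Repeated use of (2) gives $\mathbb E[\partial^\beta f]=\mathbb E[H_\beta(W)f]$. The $H_\beta$ are orthogonal products of Hermite polynomials, and $\|H_\beta\|_2^2\le KN^{-|\beta|}$ for $|\beta|\le D$.

The coefficient $t_\beta$ is a combination of products of moments of $x$, and it is bounded in terms of $D$ and the laws. In each product, the total exponent of $x_v$ is $d_v$ for $v\ge3$, $d_2+1$ for $v=2$, and $d_1\pm1$ for $v=1$. A product in which some total exponent equals one vanishes.

Thus $t_\beta\ne0$ requires that $d_1,d_2\ge1$, and that the $n$ other non-isolated vertices have degree at least two. In particular, $|\beta|\ge n+1$. If equality holds, all total exponents are at most two. Then $t_\beta$ has the same value as for Gaussian $x$, namely zero. Hence $|\beta|\ge n+2$.

There are at most $KN^n$ such multigraphs with $|\beta|\le D$. Therefore $\sum_{|\beta|\le D}t_\beta H_\beta$ has $L^2$ norm at most $K/N$. By (8), the same bound holds in $L^4$. ∎

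### C. Proof of Theorem 2

Lemma 2 and Proposition 3 give
$$|\mathbb E[Tf]|=\sqrt M\,|\mathbb E[R_2(\partial)f]|\le KN^{-1/2}\|f\|_2 .$$
Hence $\mathbb E(T-f)^2\ge1-2KN^{-1/2}\|f\|_2+\|f\|_2^2\ge1-K^2/N$. ∎

## VI. Optimal polynomial estimation of the signal

We can now state the main result. The quantities $\varepsilon_D$ and $\varepsilon_\infty$ are defined in (4).

**Theorem 3.**

1. *Under (As 1), $\mathrm{MMSE}_{N,D}\to\varepsilon_D$ for every fixed $D$.*
2. *Under (As 2), there is $c=c(\alpha,P)>0$ such that, for every $\sigma>0$,*
$$\max_{D\le cN}\big|\mathrm{MMSE}_{N,D}-\varepsilon_D\big|\longrightarrow0 .$$
*In particular, if $D_N\to\infty$ and $D_N\le cN$, then $\mathrm{MMSE}_{N,D_N}$ converges to the risk $\varepsilon_\infty$ of eigenvalue shrinkage.*

The first part is the weak conjecture of [8] for Gaussian noise. To obtain the exact value at fixed degree, we need one more lemma, proved in Appendix C.

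**Lemma 5.** *Fix $D$. Let $q$ be continuous, of polynomial growth, and orthogonal in $L^2(\mu)$ to the polynomials of degree at most $D$. Then*
$$\sup\{|(q(Y),F)|:F\in\mathcal P_D,\ \|F\|_2\le1\}\to0 .$$

*Proof of Theorem 3:* Choosing $F=p(Y)$ gives $\limsup_N\mathrm{MMSE}_{N,D}\le\varepsilon_D$ for each fixed $D$.

For the lower bounds, let $D_N=D$ in the first part. In the second, let $D_N=\lfloor cN\rfloor$ with $c=c_0/2$. Since
$$[Y,W]=SW-WS=\sigma^2(\Xi^T-\Xi),$$
Theorem 1 verifies the hypothesis of Proposition 2. Let $F$ be the orthogonal projection of $S$ on $\mathcal P_{D_N}$, so that $\|F\|_2\le\|S\|_2\le K$. Propositions 1 and 2 give $(\Delta,s(Y)-F)\to0$. Hence
$$\mathrm{MMSE}_{N,D_N}=\|s(Y)-F-\Delta\|_2^2=\varepsilon_\infty+\|s(Y)-F\|_2^2+o(1). \tag{12}$$

For fixed $D$, let $p_D$ attain the minimum in (4). By Lemma 5, $(s-p_D)(Y)$ is asymptotically orthogonal to $p_D(Y)-F$. Thus $\|s(Y)-F\|_2^2\ge\int(s-p_D)^2d\mu-o(1)$, which proves the first part.

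Under (As 2), fix $D_0$. By (12) and monotonicity in the degree, uniformly for $D_0\le D\le cN$,
$$\varepsilon_\infty-o(1)\le\mathrm{MMSE}_{N,D}\le\varepsilon_{D_0}+o(1).$$
The degrees below $D_0$ are covered by the first part. Since $\varepsilon_{D_0}\downarrow\varepsilon_\infty$, the second part follows. ∎

The method also applies to rectangular matrices, which form an information plus noise model of the type studied in [1]. Let $N=N_1+N_2$ with $(N_2-N_1)/N\to\delta\in[0,1)$. Split $X$ into blocks $X^{(1)}$ and $X^{(2)}$ with $N_1$ and $N_2$ rows, whose entries have two possibly different laws. Suppose that only the off-diagonal block
$$Y^{(12)}=\frac1NX^{(1)}X^{(2)T}+W^{(12)}$$
is observed. Let $\tilde Y,\tilde S,\tilde W$ be obtained from $Y,S,W$ by setting the diagonal blocks to zero. Let $\tilde\mu$ be the limiting eigenvalue distribution of $\tilde Y$, with Stieltjes transform $\tilde m$. Let $\tilde h$ be an odd, bounded, continuous function equal to $-\sigma^2\mathrm{Re}\,\tilde m$ on $\mathrm{supp}(\tilde\mu)\setminus\{0\}$.

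**Theorem 4.** *Suppose that both laws satisfy (As 2). There is $c>0$, independent of $\sigma$, with the following property. If $D_N\to\infty$ and $D_N\le cN$, then the minimum of $\|\tilde S-F\|_2^2$, over matrices $F$ of polynomials of degree at most $D_N$ in $Y^{(12)}$, converges to*
$$\frac{\sigma^2(1-\delta^2)}2-\int\tilde h^2d\tilde\mu .$$
*This value is attained by applying $x\mapsto x-\tilde h(x)$ to the singular values of $Y^{(12)}$.*

*Proof:* See Appendix D. ∎

## VII. An example: finite alphabets

Let $P$ be symmetric and finitely supported, with entropy $H(P)$. We check that the restriction on the degree in Theorem 3 cannot be dropped. That shrinkage can be suboptimal at small noise was shown in [9].

Let $\mathrm{MMSE}_N$ be the Bayes risk over all estimators, and put $\lambda=\sigma^{-2}$. The I-MMSE relation [21] says that the mutual information between $X$ and $Y$ has derivative $\frac{N^2}4\mathrm{MMSE}_N$ in $\lambda$. This information is at most $NMH(P)$. By Fatou's lemma, the nonincreasing function $\liminf_N\mathrm{MMSE}_N$ is integrable in $\lambda$. It is therefore $o(\sigma^2)$ as $\sigma\to0$.

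On the other hand, $\varepsilon_\infty$ does not depend on $P$, so we may bound it below by taking $X$ Gaussian. When estimating one row of $S$, reveal all the other rows of $X$. The off-diagonal part of the problem becomes a Gaussian linear model, and the single diagonal observation is negligible. This gives
$$\varepsilon_\infty\ge\int\frac{\sigma^2t}{\sigma^2+t}\,d\nu(t)\sim\min(1,\alpha)\,\sigma^2\qquad(\sigma\to0).$$
Thus, at small noise and along a subsequence of dimensions, every polynomial estimator of degree at most $cN$ misses the Bayes risk by an arbitrarily large factor.

## VIII. Conclusions

We have determined the asymptotic error of the best polynomial denoiser in the extensive-rank regime. It is attained by eigenvalue shrinkage at every fixed degree, for all centered laws with finite moments. For symmetric sub-Gaussian laws, this remains true up to degree $cN$ at every noise level, and the same optimality holds for rectangular products.

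These are statements about polynomials, and they do not by themselves bound running time. In noiseless problems, lattice methods can outperform low-degree polynomials [22]. We have not proved that degree $KN$, for large $K$, suffices to improve on shrinkage. We have also not treated growing degree for asymmetric laws, nor non-Gaussian noise, for which we refer to [8], [23].

## Appendix A. Proof of Proposition 1

We have $\partial_{ij}Q=-\frac1NQ(e_ie_j^T+e_je_i^T)Q$. Moreover, for all matrices $A,B$,
$$\frac1{N^2}\sum_{i,j}\big(A(e_ie_j^T+e_je_i^T)B\big)_{ji}=\tau(A)\tau(B)+\frac1N\tau(AB^T). \tag{13}$$
Since $\tau(Q(z))\to m(z)$ in $L^2$, formula (2) yields
$$\mathbb E\,\tau(WQ(z))\to\psi(z):=-\sigma^2m(z)^2 .$$
As $S=Y-W$, this is equivalent to $\mathbb E\,\tau(SQ)\to1+wm$.

The function $\psi$ vanishes at infinity and is continuous up to the real axis, where $\pi^{-1}\mathrm{Im}\,\psi(x)\,dx=h\,d\mu$. Cauchy's formula, on a contour collapsed onto the support, gives $\psi(z)=\int(x-z)^{-1}h\,d\mu$. Hence
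$$\mathbb E\,\tau(Wg(Y))\to\int gh\,d\mu \tag{14}$$
for $g(x)=(x-z)^{-1}$. These functions span a dense subspace of $L^2(\mu)$. For continuous $g$ of polynomial growth, Lemma 1 gives $\limsup_N|\mathbb E\,\tau(Wg(Y))|\le\sigma\|g\|_{L^2(\mu)}$. So (14) holds for all such $g$, which is the first claim.

Let $z=x+i\eta$, $Q=Q(z)$ and $\bar Q=Q(\bar z)$. Applying (2) and (13) to the first factor $W$ gives
$$\mathbb E\,\tau(WQW\bar Q)=\sigma^2\,\mathbb E\big[|\tau Q|^2-2\,\mathrm{Re}(\tau Q)\,\tau(QW\bar Q)\big]+O(1/N).$$
The resolvent identity gives $\tau(QW\bar Q)=\eta^{-1}\mathrm{Im}\,\tau(WQ)$. For fixed $\eta$, we have $\|Q\|\le K(1+\|Y\|)/(1+|x|)$. Dominated convergence therefore gives
$$\mathbb EJ_\eta(W)\to\frac{\sigma^2\eta}\pi\int|m(z)|^2dx-\frac{2\sigma^2}\pi\int\mathrm{Re}\,m(z)\,\mathrm{Im}\,\psi(z)\,dx . \tag{15}$$
Since $|m(z)|\le K/(1+|x|)$ uniformly in $\eta$, the right side tends to $\int h^2d\mu$ as $\eta\downarrow0$. Finally, (3) shows that
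$$J_\eta(\Delta)=J_\eta(W)-2\tau(Wh(Y))+\tau(h(Y)^2).$$
The second claim now follows from (14). ∎

## Appendix B. Proof of Lemma 4

For a complex matrix $\Theta$, put $|\Theta|=(|\Theta_{ij}|)$ and $\|\Theta\|_+=\|\,|\Theta|\,\|$. This is a submultiplicative norm that dominates each entry. Let $\Theta$ be symmetric with $\|\Theta\|_+\le\rho_0=1/(24b^2)$.

*1) The denominator does not vanish.* For $V\subset\{1,\dots,N\}$, let
$$Z_V=\mathbb E\exp\Big(\frac12\sum_{i,j\in V}\Theta_{ij}x_ix_j\Big)=\sum_\gamma\omega(\gamma),\qquad\omega(\gamma)=\frac{\Theta^\gamma}{2^{\ell(\gamma)}\gamma!}\prod_v\mathbb Ex_v^{d_v}.$$
The sum is over multigraphs on $V$, and $\ell(\gamma)$ is the number of loops. It converges absolutely because $\mathbb Ee^{\rho_0\|x\|^2/2}<\infty$. The weight is multiplicative over connected components, and it vanishes unless all degrees are even.

Let $\gamma$ be connected with even degrees and $k$ edges, and let it contain $v$. In the following products, $y$ runs over its non-isolated vertices. By (As 2),
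$$\prod_y\mathbb Ex_y^{d_y}\le(4b^2)^k\prod_y(d_y/2-1)!.$$
Fix an Eulerian orientation of $\gamma$. The BEST theorem [24] implies that it has at least $\prod_y(d_y/2-1)!$ Eulerian circuits with labelled edges. Each gives a closed walk from $v$, and each sequence of vertices arises at most $\gamma!$ times. Since a walk determines $\gamma$,
$$\sum_{\gamma\ni v\ \mathrm{connected},\ |\gamma|=k}|\omega(\gamma)|\le(4b^2)^k(|\Theta|^k)_{vv}. \tag{16}$$

We claim that $Z_V\ne0$ and $|Z_{V\setminus v}|\le2|Z_V|$ for all $v\in V$. We argue by induction on $|V|$, as in [15]. Isolating the component of $v$ gives
$$Z_V=Z_{V\setminus v}+\sum_{\gamma\ni v\ \mathrm{connected}}\omega(\gamma)\,Z_{V\setminus\gamma},$$
where $V\setminus\gamma$ denotes $V$ without the vertices of $\gamma$. There are at most $|\gamma|$ such vertices. The induction hypothesis and (16) give
$$|Z_V/Z_{V\setminus v}-1|\le\sum_{k\ge1}(8b^2\rho_0)^k=\tfrac12,$$
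which proves the claim.

*2) The matrix $C$ is bounded.* In the numerator of $C_{ij}$, regard the factor $x_ix_j$ as an extra marked edge, and isolate the component containing it. If this component has $k$ other edges, it has at most $k+1$ vertices. Cutting its Eulerian circuits at the marked edge gives walks of length $k$ from $i$ to $j$. The preceding estimates yield
$$|C_{ij}|\le\sum_{k\ge0}(8b^2)^{k+1}(|\Theta|^k)_{ij},\qquad\text{so that}\quad\|C\|_+\le12b^2 .$$
Hence $|R_1|\le K$. Since $R_2=\partial C_{12}/\partial\Theta_{34}+C_{12}C_{34}$, Cauchy's estimate gives $|R_2|\le K$ for $\|\Theta\|_+\le\rho_0/2$.

*3) Inversion.* Consider $\Psi:\Theta\mapsto G$ on the complex symmetric matrices supported on $\mathcal E$, with the norm $\|\cdot\|_+$. This map is holomorphic and bounded by $13b^2$ on the ball of radius $\rho_0$. We have $\Psi(0)=0$. Also $\|\Psi'(0)^{-1}\|\le K$, because $\Psi'(0)$ only rescales diagonal entries. Cauchy's estimate gives $\|\Psi'(\Theta)-\Psi'(0)\|\le K\|\Theta\|_+$ on the ball of radius $\rho_0/2$.

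By the contraction principle, $\Psi$ has a holomorphic inverse on a neighborhood of $\{\|G\|_+\le\rho\}$, with values in that ball. The radius $\rho>0$ does not depend on $N$. On this set, $R$ is a holomorphic function of $G$ bounded by $K$, with Taylor series (6).

*4) Cauchy's formula.* Fix $\beta$, and restrict attention to its non-isolated vertices. The matrix $(\beta_{ij}/\sqrt{d_id_j})$ has norm at most one, by the Schur test with the vector $(\sqrt{d_j})$. We may therefore integrate over the circles $|G_{ij}|=\rho\beta_{ij}/\sqrt{d_id_j}$, the other variables being zero. This gives
$$|r_\beta|\le K\rho^{-|\beta|}\,\frac{\prod_vd_v^{d_v/2}}{\prod_e\beta_e^{\beta_e}} .$$
The lemma follows from $n!\le n^n\le3^nn!$. ∎

## Appendix C. Proof of Lemma 5

All degrees in this appendix are fixed. We write $\approx$ for equality up to $o(1)\|F\|_2$, uniformly in $F\in\mathcal P_D$. Put
$$(\partial F)_{il}=\sum_j\partial_{ij}F_{jl},\qquad\ell_j(F)=\mathbb E\,\tau(\partial^jF).$$
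Then $\ell_j(F^T)=\ell_j(F)$, and $\ell_j(F)=0$ for $j>D$.

Applying (8) to the entries of $X$ and $W$ gives $\|F\|_4\le K\|F\|_2$, and hence $\|YF\|_2\le K\|F\|_2$. For a scalar polynomial $g$ of degree at most $D$, the Hermite expansion in $W$ gives $\sum_{ij}\|\partial_{ij}g\|_2^2\le\frac{2D}{\sigma^2N}\|g\|_2^2$. With the Cauchy–Schwarz inequality, this yields
$$\|\partial F\|_2\le K\|F\|_2,\qquad\|\partial(gI)\|_2\le K\|g\|_2/N. \tag{17}$$

Theorem 1 and (2) give $\mathbb E\tau(SF)\approx\alpha\ell_0(F)+\mathbb E\tau(S\,\partial F)$. Iterating, and adding the contribution of $W$, we get
$$\mathbb E\,\tau(YF)\approx\sigma^2\ell_1(F)+\alpha\sum_{j\ge0}\ell_j(F). \tag{18}$$
For $j\ge1$, the Leibniz rule gives
$$\ell_j(YF)=\mathbb E\,\tau(Y\,\partial^jF^T)+\frac jN\ell_{j-1}(F)+\sum_{t=0}^{j-1}\mathbb E\big[\tau(\partial^t)\,\tau(\partial^{j-1-t}F)\big].$$
Since $\tau(\partial^t)g=\tau(\partial^t(gI))$, the terms with $t\ge1$ are $O(\|F\|_2/N)$ by (17). Thus
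$$\ell_j(YF)\approx\mathbb E\,\tau(Y\,\partial^jF^T)+\ell_{j-1}(F). \tag{19}$$

We claim that, for every polynomial $q$ and every $D$, there are constants $a_j$ independent of $N$ such that
$$\mathbb E\,\tau(q(Y)F)\approx\sum_{j=0}^Da_j\ell_j(F).$$
This is clear for $q=1$. To pass from $x^k$ to $x^{k+1}$, apply the claim to $YF\in\mathcal P_{D+1}$. Then use (19), and apply (18) to the matrices $\partial^jF^T$.

Now let $q$ be a polynomial orthogonal to those of degree at most $D$. Take $F=Y^i$ for $i=0,\dots,D$ in turn. The left side tends to zero. On the right, $\ell_j(Y^i)=0$ for $j>i$, and $\ell_i(Y^i)\to1$ by (19). Hence $a_0=\dots=a_D=0$.

This proves the lemma for polynomial $q$. A general $q$ is a limit in $L^2(\mu)$ of such polynomials, and the result follows from Lemma 1. ∎

## Appendix D. Proof of Theorem 4

Put $\tilde Q(z)=(\tilde Y-zI)^{-1}$. The eigenvalue distribution of $S^{(12)}S^{(12)T}$ converges [16]. By [25], the traces of the two diagonal blocks of $\tilde Q$, divided by $N$, then converge to functions $m_1$ and $m_2$. These satisfy $\tilde m=m_1+m_2$ and $m_1-m_2=\delta/z$, and they extend continuously to $\mathbb R\setminus\{0\}$.

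If $\delta>0$, zero lies outside the support of the limiting law of $Y^{(12)}Y^{(12)T}$ [1], [26]. The odd function $m_1$ is then analytic at zero and vanishes there. If $\delta=0$, then $\tilde\mu$ is a free convolution with a semicircle law of variance $\sigma^2/2$, and $\tilde m$ is bounded and continuous by [19]. In both cases, $\tilde h$ exists and $|m_1m_2|\le K/(1+|z|^2)$.

Let $\Lambda=\mathrm{diag}(I_{N_1},-I_{N_2})$. When the sum in (13) is restricted to the off-diagonal blocks, its leading term becomes
$$\tfrac12\big[\tau(A)\tau(B)-\tau(\Lambda A)\tau(\Lambda B)\big].$$
It follows that
$$\mathbb E\,\tau(\tilde W\tilde Q)\to\tilde\psi:=-2\sigma^2m_1m_2=-\frac{\sigma^2}2\Big(\tilde m^2-\frac{\delta^2}{z^2}\Big).$$
This function is continuous up to the real axis, and $\pi^{-1}\mathrm{Im}\,\tilde\psi\,dx=\tilde h\,d\tilde\mu$. So (14) holds for $\tilde W,\tilde Y,\tilde h,\tilde\mu$.

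Next, $\Lambda\tilde Q(z)=-\tilde Q(-z)\Lambda$, and $\Lambda\tilde W$ is antisymmetric. Hence $\tau(\Lambda\tilde Q(z)\tilde W\tilde Q(\bar z))=0$. With $J_\eta$ now defined from $\tilde Y$, formula (15) becomes
$$\mathbb EJ_\eta(\tilde W)\to\frac{2\sigma^2\eta}\pi\int\mathrm{Re}(m_1\bar m_2)\,dx-\frac{\sigma^2}\pi\int\mathrm{Re}\,\tilde m\ \mathrm{Im}\,\tilde\psi\,dx .$$
If $\delta>0$, the last integrand stays bounded near zero, because there $\mathrm{Im}\,\tilde\psi=O(\eta)$ and $|\tilde m|\le1/\eta$. By dominated convergence, the right side tends to $\int\tilde h^2d\tilde\mu$ as $\eta\downarrow0$. Thus Proposition 1, and with it Proposition 2, holds for $\tilde\Delta=\tilde W-\tilde h(\tilde Y)$.

The matrix $[\tilde Y,\tilde W]$ is block diagonal. Its blocks are the conditional expectations of the diagonal blocks of $[Y,W]$ given $(X,\tilde W)$. If $F$ is a matrix of polynomials in $Y^{(12)}$ with block diagonal part $F_0$, we therefore have
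$$([\tilde Y,\tilde W],F)=([Y,W],F_0).$$
Theorem 1, with two laws for the rows, now verifies the hypothesis of Proposition 2 for $c=c_0/2$. As in (12), the minimal risk is at least $\|\tilde\Delta\|_2^2-o(1)$, and
$$\|\tilde\Delta\|_2^2\to\frac{\sigma^2(1-\delta^2)}2-\int\tilde h^2d\tilde\mu .$$
Approximating $\tilde h$ by odd polynomials gives the matching upper bound. ∎
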